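\documentclass[acmsmall,nonacm]{acmart}
\usepackage{amsmath}

\newcommand{\Int}{\mathsf{Int}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\dec}[2]{\langle #1,#2\rangle}
\newcommand{\problembox}[1]{\medskip\noindent\fbox{\parbox{0.97\linewidth}{#1}}\medskip}

\begin{document}

\title{Parametric and Implicit Expressibility Are Undecidable in Intuitionistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a propositional connective can be defined by a system of equations over finitely many given connectives, either with auxiliary variables (Kuznetsov's parametric expressibility) or without them (implicit expressibility). We prove that both problems are undecidable for intuitionistic logic, even when the given connectives are fixed. The proof associates with each finitely axiomatizable superintuitionistic logic a finite set of connectives, and identifies exactly the formulas that this set defines. We also obtain undecidability for the modal logics $\K$, $\Kf$, $\Sf$, $\GL$ and $\Grz$, and for first-order definability of connectives. For decidable locally tabular logics, we give algorithms for both problems.
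\end{abstract}

\maketitle

\section{Introduction}

A basic question about a set of logical connectives is which other connectives it defines. The narrowest notion of definition allows only composition. Mathematics routinely uses a broader one, in which an operation is specified as the unique solution of a system of equations. Inverses in a group are defined from multiplication in this way, and so is complementation in a Boolean algebra from the bounded lattice operations.

Kuznetsov~\cite{kuznetsov79} introduced such definitions for propositional logics. Let $\Sigma$ be a set of formulas, viewed as connectives. A formula $F$ is \emph{implicitly expressible} via $\Sigma$ if it is the unique solution of a finite system of equations between $\Sigma$-terms. It is \emph{parametrically expressible} if the system may also use existentially quantified variables. The second notion is the primitive positive definability of universal algebra and constraint satisfaction.

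In this paper we ask whether these notions can be recognized by an algorithm. They have been investigated for finite-valued logics~\cite{danilchenko77,burris87}, for chain logics~\cite{cucu06}, and for provability logic~\cite{rusu13}. Intuitionistic logic $\Int$ has infinitely many inequivalent formulas already in one variable, so a search for a definition has no evident point at which to stop. To our knowledge, it has remained open whether either notion is decidable for $\Int$.

We show that both are undecidable. In fact, there is a single finite set $\Sigma$ for which no algorithm decides whether a given formula is parametrically expressible via $\Sigma$ in $\Int$, and the same is true for implicit expressibility.

\smallskip\noindent\emph{Classes of Formulas from Logics.}
For a consistent superintuitionistic logic $L$, let $\Cl(L)$ consist of the classical tautologies together with the formulas that are $L$-equivalent to a variable. Our main theorem says that if $L$ is axiomatized by a formula $\theta$, then $\Cl(L)$ is exactly the set of formulas parametrically expressible \emph{in $\Int$} via a finite set $\Sigma_\theta$. Membership in $\Cl(L)$ is as hard as membership in $L$, and Shehtman~\cite{shehtman78} constructed a $\theta$ for which $L$ is undecidable.

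The construction rests on the fact that an element of a Heyting algebra is determined by two parts, $\neg\neg a$ and $a\vee\neg a$. The second part is always the value of a tautology, and we show that a few fixed connectives define every tautology. To control the first part we add one connective, $x\wedge\theta(\bar y)$. Iterating it lets an equation compare two formulas under the hypothesis of finitely many instances of $\theta$, which amounts to comparing them in $L$. In the other direction, every formula outside $\Cl(L)$ is disturbed by a transposition of two elements of a suitable algebra, and this transposition respects all the given connectives.

\smallskip\noindent\emph{Implicit Expressibility and Modal Logics.}
A second construction removes the auxiliary variables, at the price of a larger set of connectives. It also applies to modal logics. In both constructions a negative instance is witnessed by an automorphism. Consequently every notion of definability that includes implicit expressibility and is invariant under automorphisms is undecidable as well. This covers Kuznetsov's implicit reducibility and first-order definability.

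\smallskip\noindent\emph{Further Results.}
We show that both problems are decidable for every decidable locally tabular logic, and that these logics do not suffice to detect non-expressibility in $\Int$. We also embed the ordered set of consistent superintuitionistic logics into that of parametrically closed classes of formulas.

The proofs are elementary. Apart from textbook facts, they use only the known undecidable calculi listed in Theorem~\ref{thm:known}. We do not address explicit expressibility, where only composition is allowed.

\section{Examples}

We illustrate the notions with three small instances in $\Int$. The last two contain the two halves of our argument. Throughout the paper, $d(x)$ abbreviates $x\vee\neg x$.

\subsection{Example 1: Equations Define More than Composition}

Let $\Sigma=\{x\to y\}$. Every implicational formula follows from one of its variables, so no $\Sigma$-term is equivalent to $x\wedge y$. However, in each Heyting algebra $x\wedge y$ is the unique solution $\pi$ of
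\[
\pi\to x\,=\,x\to x,\qquad \pi\to y\,=\,x\to x,\qquad x\to(y\to\pi)\,=\,x\to x .
\]
Thus conjunction is implicitly expressible via implication.

\subsection{Example 2: A Derivation Yields a Definition}

Let $\Sigma$ consist of $d(x)$, $d(\neg\neg x)$ and $s(x,y)=x\wedge(y\vee\neg y)$, and let $F=\neg\neg q$. The formulas $F$ and $q$ are equivalent under one instance of excluded middle. So $\pi=F$ solves the system
\[
s(\pi,q)=s(q,q),\qquad d(\pi)=d(\neg\neg q).
\]
There is no other solution. Applying $\neg\neg$ to the first equation gives $\neg\neg\pi=\neg\neg q$, the second equation fixes $d(\pi)$, and $\pi=\neg\neg\pi\wedge d(\pi)$.

\subsection{Example 3: A Countermodel Yields an Automorphism}

Now replace $s$ by $x\wedge((y\to y')\vee(y'\to y))$. The new axiom holds in the three-element chain $H=\{0<m<1\}$, where $\neg\neg m\neq m$. In the algebra $H\times\two\times\two$, let $h$ exchange $(1,1,0)$ with $(1,0,1)$ and fix everything else.

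The new connective is a projection in this algebra, so it commutes with $h$. The other two connectives always return a triple $(b,1,1)$ in which $b$ depends only on the first coordinate of the argument, so they commute with $h$ too. Yet $h$ fixes $q=(m,1,0)$ and moves $\neg\neg q=(1,1,0)$. Hence no system of equations over these connectives defines $\neg\neg q$.

\section{Background}

We recall standard material, all of which can be found in~\cite{cz97}.

\subsection{Logics and Algebras}

Intuitionistic formulas are built from variables using $\wedge,\vee,\to,\bot$, with $\neg$, $\top$ and $\lra$ as abbreviations. Modal formulas may also use $\Box$. A \emph{logic} is a consistent superintuitionistic logic or a consistent normal modal logic. We write $L\vdash A$ for $A\in L$, and $A\equiv_L B$ for $L\vdash A\lra B$. The least superintuitionistic or normal extension of $L_0$ containing $\theta$ is denoted $L_0\oplus\theta$.

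An \emph{$L$-algebra} is a Heyting algebra or modal algebra, as appropriate, in which all formulas of $L$ are valid. The $L$-algebras are closed under products and quotients. The $\equiv_L$-classes $[A]$ of formulas in $n$ variables form the free $L$-algebra $\fF_L(n)$. The logic $L$ is \emph{locally tabular} if every $\fF_L(n)$ is finite.

Each formula is taken with a nonempty list of variables that includes those occurring in it. It then induces an operation on every algebra, which we denote by the same symbol.

\subsection{Dense Formulas}

Every logic $L$ has a two-element $L$-algebra. For superintuitionistic logics this is the Boolean algebra. For modal logics it is at least one of $\two_\bullet$, where $\Box a=1$, and $\two_\circ$, where $\Box a=a$~\cite{makinson71}. Given $L$, we fix such an algebra $\two$ and call a formula \emph{dense} if it is valid in $\two$. Density is decidable, and all formulas of $L$ are dense.

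In the intuitionistic language, the dense formulas are the classical tautologies. By Glivenko's theorem, a dense $B$ satisfies $\Int\vdash\neg\neg B$, and hence $d(B)\equiv_\Int B$. We also use the following identities of Heyting algebras:
\begin{equation}\label{eq:heyting}
a=\neg\neg a\wedge d(a),\qquad \neg\neg(a\wedge b)=\neg\neg a\wedge\neg\neg b .
\end{equation}

\subsection{Undecidable Calculi}

\begin{theorem}[known results]\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] There is a formula $\theta$ such that $\Int\oplus\theta$ is undecidable~\cite{shehtman78}.
\item[(b)] The formula $\theta$ can be chosen so that membership in $\Int\oplus\theta$ is undecidable already for formulas in three variables~\cite[Section 3]{bokov}.
\item[(c)] There is a modal formula $\theta$ such that $\GL\oplus\theta$ is undecidable~\cite{chagrov90}.
\item[(d)] For the G\"odel translation $T$ and all intuitionistic formulas $\theta$ and $A$, we have $A\in\Int\oplus\theta$ if and only if $T(A)\in\Grz\oplus T(\theta)$~\cite[Chapter 9]{cz97}.
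\end{enumerate}
\end{theorem}

Part (b) is what the reduction in~\cite{bokov} establishes, since it encodes the configurations of a Minsky machine by formulas in three variables. We need it only to fix the connectives and the number of variables in Theorem~\ref{thm:implicit-undec}.

\section{Expressibility Problems}

Let $\Sigma$ be a set of formulas. The \emph{$\Sigma$-terms} are the variables and the formulas $f(t_1,\dots,t_k)$ with $f\in\Sigma$ and $\Sigma$-terms $t_1,\dots,t_k$.

A \emph{parametric definition} of $F(\bar x)$ via $\Sigma$ in a logic $L_0$ has two components. The first is a finite system $E(\bar x,\pi,\bar z)$ of equations between $\Sigma$-terms. The second is a tuple of arbitrary formulas $\bar D(\bar x)$, called the \emph{witnesses}. They must satisfy two conditions in every $L_0$-algebra:
\begin{enumerate}
\item[(P1)] for every $\bar a$, the tuple $(\bar a,F(\bar a),\bar D(\bar a))$ solves $E$;
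\item[(P2)] every solution $(\bar a,b,\bar c)$ of $E$ has $b=F(\bar a)$.
\end{enumerate}
The definition is \emph{implicit} if $\bar z$ is empty. Variables of $\bar x$ that do not occur in $F$ play no role, since they can be identified with another variable of $\bar x$ throughout a definition.

For superintuitionistic logics these are Kuznetsov's notions. Indeed, if $E$ is read as a conjunction of equivalences, then (P1) and (P2) say that $L_0\vdash(\pi\lra F)\to E[\bar D/\bar z]$ and $L_0\vdash E\to(\pi\lra F)$. For modal logics this syntactic reading is more demanding than the algebraic one. Our undecidability results hold under both readings, as noted after Lemma~\ref{lem:implicit}.

\problembox{\textbf{Problem 1:} $L_0$-\emph{parametric expressibility}\\
\textbf{Input:} a finite set $\Sigma$ of formulas and a formula $F$\\
\textbf{Output:} whether $F$ has a parametric definition via $\Sigma$ in $L_0$}

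\problembox{\textbf{Problem 2:} $L_0$-\emph{implicit expressibility}\\
\textbf{Input:} a finite set $\Sigma$ of formulas and a formula $F$\\
\textbf{Output:} whether $F$ has an implicit definition via $\Sigma$ in $L_0$}

Table~\ref{tab:results} lists our results for these problems.

\begin{table}[h]
\caption{Summary of results.}\label{tab:results}
\centering
\begin{tabular}{|l|l|l|}
\hline
Logic $L_0$ & Problems 1 and 2 & Theorem\\\hline
$\Int$ & undecidable, even for a fixed $\Sigma$ & \ref{thm:param-undec}, \ref{thm:implicit-undec}\\\hline
$\Kf\subseteq L_0\subseteq\Grz$, such as $\Sf$ & undecidable, even for a fixed $\Sigma$ & \ref{thm:implicit-undec}\\\hline
$L_0\subseteq\GL$, such as $\K$ & undecidable & \ref{thm:implicit-undec}\\\hline
decidable and locally tabular & decidable & \ref{thm:tabular}\\\hline
\end{tabular}
\end{table}

We consider three further notions.
\begin{itemize}
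\item $F$ is \emph{implicitly reducible} to $\Sigma$ if it ends a finite sequence of formulas, each implicitly expressible via $\Sigma$ and the earlier ones.
\item $F$ is \emph{first-order definable} from $\Sigma$ if one first-order formula over the operations of $\Sigma$ defines the graph of $F$ in all $L_0$-algebras.
\item $\Sigma$ \emph{determines} $F$ in $L_0$ if every permutation of an $L_0$-algebra that commutes with all operations of $\Sigma$ also commutes with $F$.
\end{itemize}

\begin{lemma}\label{lem:hierarchy}
Implicit expressibility implies each of parametric expressibility, implicit reducibility and first-order definability. Each of these three implies that $\Sigma$ determines $F$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $h$ be a permutation that commutes with $\Sigma$. It is an automorphism of the reduct to $\Sigma$, so it preserves every relation that is first-order definable there. A parametric definition yields the first-order definition $\exists\bar z\,E$ of the graph of $F$. For implicit reducibility, apply this argument to each member of the sequence in turn.
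\end{proof}

\section{Parametric Expressibility in Intuitionistic Logic}\label{sec:param}

For a logic $L$ with its algebra $\two$, we put
\[
\Cl(L)=\{F \mid F\text{ is dense, or }F\equiv_L x\text{ for some variable }x\}.
\]
We first show that connectives from $\Cl(L)$ define nothing outside $\Cl(L)$ (\S\ref{sec:refute}). This part applies to modal logics as well. We then exhibit, in the superintuitionistic case, finitely many connectives that define all of $\Cl(L)$ (\S\ref{sec:define}). The reduction follows in \S\ref{sec:reduction}.

\subsection{Refuting Definitions with a Transposition}\label{sec:refute}

\begin{lemma}\label{lem:closed}
Let $L_0\subseteq L$ be logics and let $\Sigma\subseteq\Cl(L)$. If $\Sigma$ determines $F$ in $L_0$, then $F\in\Cl(L)$.
\end{lemma}
\begin{proof}
Suppose that $F(x_1,\dots,x_n)\notin\Cl(L)$, where $n\ge1$. Let $M=\two^{\{0,1\}^n}$ be the algebra of truth tables in $n$ variables, and let
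\[
\fA=\fF_L(n)\times M .
\]
This is an $L$-algebra, and hence an $L_0$-algebra. Let $\xi_i\in M$ be the table of $x_i$ and put $a_i=([x_i],\xi_i)$. Then $F(\bar a)=([F],\varphi)$, where $\varphi$ is the table of $F$.

Since $F$ is not dense, $\varphi\ne1$. Since $M$ has at least four elements, we can choose $\varphi'\in M\setminus\{\varphi,1\}$. Let $h$ exchange $([F],\varphi)$ with $([F],\varphi')$ and fix all other elements. Then $h$ preserves first coordinates and fixes every element of the form $(b,1)$.

We check that $h$ commutes with each $f\in\Sigma$. If $f$ is $L$-equivalent to a variable, then $f$ is a projection on $\fA$ and there is nothing to prove. If $f$ is dense, then $f(\bar c)=(f(\bar b),1)$, where $\bar b$ lists the first coordinates of $\bar c$. This value is fixed by $h$, and it does not change when $h$ is applied to $\bar c$.

Finally, $[x_i]\neq[F]$ for all $i$, so $h$ fixes every $a_i$. But $h$ moves $F(\bar a)$. Thus $\Sigma$ does not determine $F$.
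\end{proof}

\subsection{Defining All of $\Cl(L)$}\label{sec:define}

Let $L_0$ and $L=L_0\oplus\theta(\bar y)$ be superintuitionistic logics.

\paragraph{Connectives.}
Let $\Sigma_0$ consist of the following seven formulas, where $\circ$ ranges over $\wedge,\vee,\to$:
\begin{align*}
t(w)&=w\to w, & c(u,v)&=d(u)\wedge d(v), & j(z,w)&=z\vee d(w),\\
e_\bot(z,w)&=\neg z\vee d(w), & e_\circ(z,u,v,w)&=(z\lra(u\circ v))\vee d(w).
\end{align*}
Let $\Sigma_\theta=\Sigma_0\cup\{s\}$, where $s(x,\bar y)=x\wedge\theta(\bar y)$ and $x$ is not in $\bar y$. The members of $\Sigma_0$ are dense and $s\equiv_L x$. So $\Sigma_\theta\subseteq\Cl(L)$.

\begin{lemma}\label{lem:taut}
Every dense formula $B(x_1,\dots,x_n)$ is parametrically expressible via $\Sigma_0$ in $L_0$.
\end{lemma}
\begin{proof}
Put $\delta=d(x_1)\wedge\dots\wedge d(x_n)$. Since $B$ is a tautology, $\Int\vdash\delta\to B$; this is the usual truth-table argument, recalled in Lemma~\ref{lem:collapse}. Define $\Sigma_0$-terms $\Delta_1=c(x_1,x_1)$ and $\Delta_{i+1}=c(\Delta_i,x_{i+1})$, and let $\Delta=\Delta_n$. Each $\Delta_i$ is dense, so $d(\Delta_i)\equiv_\Int\Delta_i$. It follows that $\Delta\equiv_\Int d(\Delta)\equiv_\Int\delta$.

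\emph{Equations.} Take a new variable $z_C$ for each subformula $C$ of $B$ that is not a variable, and let $z_{x_i}$ stand for $x_i$. The system consists of
\begin{align*}
e_\circ(z_C,z_{C'},z_{C''},\Delta)&=t(x_1) &&\text{for each subformula } C=C'\circ C'',\\
e_\bot(z_\bot,\Delta)&=t(x_1) &&\text{if $\bot$ is a subformula},\\
\pi&=j(z_B,\Delta).
\end{align*}

\emph{Witnesses.} Substitute $C$ for $z_C$ and $B$ for $\pi$. The equations of the first two kinds become $1=1$. The last becomes $B=B\vee\delta$, which holds because $\delta\le B$. This proves (P1).

\emph{Uniqueness.} Take a solution in a Heyting algebra, and identify formulas with their values. Let $\varepsilon$ be the meet of the elements $z_C\lra(z_{C'}\circ z_{C''})$ and $\neg z_\bot$ that appear in the equations. Each of these elements has join $1$ with $\delta$, so $\varepsilon\vee\delta=1$ by distributivity.

Heyting operations respect the relation $\varepsilon\wedge a=\varepsilon\wedge b$. Induction on subformulas therefore gives $\varepsilon\wedge z_C=\varepsilon\wedge C$ for every $C$. Hence
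\[
\pi=z_B\vee\delta=(z_B\wedge\varepsilon)\vee\delta=(B\wedge\varepsilon)\vee\delta=B\vee\delta=B,
\]
which proves (P2).
\end{proof}

\begin{lemma}\label{lem:proj}
If $F(\bar x)\equiv_L x_1$, then $F$ is parametrically expressible via $\Sigma_\theta$ in $L_0$.
\end{lemma}
\begin{proof}
By the deduction theorem there are tuples of formulas $\bar B_1,\dots,\bar B_r$ such that
\begin{equation}\label{eq:derivation}
L_0\vdash\theta(\bar B_1)\wedge\dots\wedge\theta(\bar B_r)\to(F\lra x_1).
\end{equation}
After substituting $\bot$ for all other variables, we may assume that these formulas use only $\bar x$. Take disjoint tuples of new variables $\bar y_1,\dots,\bar y_r$ and let
\[
S(x)=s(\cdots s(s(x,\bar y_1),\bar y_2)\cdots,\bar y_r).
\]
Thus $S(x)$ is equivalent to $x\wedge\Theta$, where $\Theta=\bigwedge_i\theta(\bar y_i)$.

\emph{Equations.} Take the system that Lemma~\ref{lem:taut} provides for the dense formula $d(F)$, with a new variable $\pi'$ in place of $\pi$. Add the equations
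\[
c(\pi,\pi)=\pi',\qquad S(\pi)=S(x_1).
\]

\emph{Witnesses.} Use the witnesses of Lemma~\ref{lem:taut}, together with $d(F)$ for $\pi'$ and $\bar B_i$ for $\bar y_i$. For $\pi=F$ the first new equation is trivial, and the second is~\eqref{eq:derivation}.

\emph{Uniqueness.} In any solution, $d(\pi)=\pi'=d(F)$. The formula $\Theta$ is dense, so $\neg\neg\Theta=1$ whatever values the $\bar y_i$ have. Applying $\neg\neg$ to $\pi\wedge\Theta=x_1\wedge\Theta$ gives $\neg\neg\pi=\neg\neg x_1$. The formula $F\lra x_1$ is dense as well, so $\neg\neg x_1=\neg\neg F$ by Glivenko's theorem. Now $\pi=F$ by~\eqref{eq:heyting}.
\end{proof}

Lemmas~\ref{lem:hierarchy}, \ref{lem:closed}, \ref{lem:taut} and~\ref{lem:proj} combine to give our main theorem.

\begin{theorem}\label{thm:main}
Let $L_0$ and $L=L_0\oplus\theta$ be superintuitionistic logics. For every formula $F$, the following are equivalent:
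\begin{enumerate}
\item $F\in\Cl(L)$;
\item $F$ is parametrically expressible via $\Sigma_\theta$ in $L_0$;
\item $\Sigma_\theta$ determines $F$ in $L_0$.
\end{enumerate}
\end{theorem}

\subsection{The Reduction}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Let $L$ be any logic, and let $q$ be a variable that does not occur in $A$. Then $A\in L$ if and only if $A$ is dense and $q\wedge A\in\Cl(L)$.
\end{lemma}
\begin{proof}
If $A\in L$, then $A$ is dense and $q\wedge A\equiv_L q$. Conversely, let $A$ be dense. In $\two$, the formula $q\wedge A$ computes the projection onto $q$. So it is not dense, and the only variable to which it can be $L$-equivalent is $q$. Substituting $\top$ for $q$ in $q\wedge A\equiv_L q$ gives $A\in L$.
\end{proof}

Since density is decidable, Theorem~\ref{thm:main} and Lemma~\ref{lem:reduction} reduce membership in $L$ to parametric expressibility via $\Sigma_\theta$. Theorem~\ref{thm:known}(a) now yields the following.

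\begin{theorem}\label{thm:param-undec}
There is a finite set $\Sigma$ such that the set of formulas parametrically expressible via $\Sigma$ in $\Int$ is undecidable. The same holds for every superintuitionistic logic $L_0$ that has an undecidable extension of the form $L_0\oplus\theta$.
\end{theorem}

\section{Implicit Expressibility and Modal Logics}\label{sec:implicit}

The auxiliary variables in \S\ref{sec:define} served as names for formulas that are not $\Sigma$-terms, such as the arguments of $\theta$. In this section we split each such formula into a dense part, which is a $\Sigma$-term, and a truth table, which we build into the connective that uses it. For a fixed number of variables there are finitely many truth tables, so finitely many connectives suffice.

We fix logics $L_0$ and $L=L_0\oplus\theta$ and a two-element $L$-algebra $\two$, and we assume that one of the following holds:
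\begin{enumerate}
\item[(I)] $L_0$ is superintuitionistic;
\item[(II)] $L_0$ is modal, $\Kf\subseteq L$, and $\two=\two_\bullet$;
\item[(III)] $L_0$ is modal, $\Kf\subseteq L_0$, and $\two=\two_\circ$.
\end{enumerate}
We also fix variables $\bar p=(p_1,\dots,p_n)$ with $n\ge1$.

\subsection{Preparing the Axiom}

In case (I), let $\hat\theta=\theta$. In the modal cases, take a variable $y$ not in $\theta$ and let
\[
\theta_0=\theta\wedge(\Box y\to\Box\Box y),\qquad \hat\theta=\theta_0\wedge\Box\theta_0 .
\]
In all cases $\hat\theta\in L$. Let $k$ be the number of variables of $\hat\theta$.

\begin{lemma}\label{lem:deduction}
If $A(\bar p)\in L$, then $L_0\vdash\Theta\to A$ for some finite conjunction $\Theta$ of instances $\hat\theta(\bar B)$, where the formulas $\bar B$ use only the variables $\bar p$.
\end{lemma}
\begin{proof}
Let $N$ be the set of formulas implied in $L_0$ by a finite conjunction of instances of $\hat\theta$. It contains $L_0$ and $\theta$, and it is closed under substitution and modus ponens.

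In the modal cases it is also closed under necessitation. For this it suffices to show that $\Box\hat\theta(\bar B)\in N$, that is, that $N$ contains $\Box\theta_0(\bar B)$ and $\Box\Box\theta_0(\bar B)$. The first is a conjunct of $\hat\theta(\bar B)$. The second follows from the first, because $N$ contains all instances of $\Box y\to\Box\Box y$.

Thus $L\subseteq N$. To finish, substitute $\bot$ for the variables outside $\bar p$.
\end{proof}

\subsection{Splitting a Formula}

Define a formula $\delta(\bar p)$ according to the case:
\[
\text{(I)}\ \ \delta=\bigwedge_i d(p_i),\qquad
\text{(II)}\ \ \delta=\Box\bot,\qquad
\text{(III)}\ \ \delta=\delta_0\wedge\Box\delta_0,
\]
where $\delta_0=\neg\Box\bot\wedge\bigwedge_i\big((p_i\to\Box p_i)\wedge(\neg p_i\to\Box\neg p_i)\big)$. In each case $\delta$ is dense.

For $\alpha\in\{0,1\}^n$, let $m_\alpha$ be the conjunction of the literals $p_i$ or $\neg p_i$ that are true under $\alpha$. Let $\Rr$ be the finite set of formulas $\bigvee_{\alpha\in X}m_\alpha$ with $X\subseteq\{0,1\}^n$. For a formula $B(\bar p)$, let $B^\circ$ be the member of $\Rr$ that has the same truth table in $\two$. Finally, for $R\in\Rr$ and a variable $u$, put
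\[
\dec{R}{u}=(\delta\to R)\wedge u .
\]

\begin{lemma}\label{lem:collapse}
For every formula $B(\bar p)$, we have $L_0\vdash\delta\to(B\lra B^\circ)$ and $B\equiv_{L_0}\dec{B^\circ}{B\vee\delta}$. If $B$ is dense, then $L_0\vdash\delta\to B$.
\end{lemma}
\begin{proof}
We show by induction on $B$ that, in $L_0$, the formula $\delta\wedge m_\alpha$ implies $B$ if $B(\alpha)=1$ in $\two$, and implies $\neg B$ otherwise. For variables and for $\bot,\wedge,\vee,\to$, this is the truth-table argument, each step of which is intuitionistically valid.

Now consider a formula $\Box B$. In case (II), its value in $\two$ is $1$, and $\Box\bot$ implies $\Box B$. In case (III), its value is that of $B$, and
\[
\Kf\vdash\delta\wedge m_\alpha\to\Box(\delta\wedge m_\alpha)\wedge\neg\Box\bot .
\]
By the induction hypothesis and necessitation, $\delta\wedge m_\alpha$ implies $\Box B$ if $B(\alpha)=1$. If $B(\alpha)=0$, it implies $\Box\neg B\wedge\neg\Box\bot$, and hence $\neg\Box B$.

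In all cases $L_0\vdash\delta\to\bigvee_\alpha m_\alpha$, so the first and last claims follow. For the second claim, $B$ implies both $\delta\to B^\circ$ and $B\vee\delta$. Conversely, $\delta\to B^\circ$ and $\delta$ together imply $B$.
\end{proof}

\subsection{The Construction}

\paragraph{Connectives.}
Let $\Sigma_{\theta,n}$ consist of the following formulas. Each takes $\bar p$ among its arguments, and $R,R',R_1,\dots,R_k$ range over $\Rr$.
\begin{align*}
&\delta \quad\text{and}\quad x\vee\delta;\\
&(\dec{R}{u}\circ\dec{R'}{v})\vee\delta &&\text{for }\circ\in\{\wedge,\vee,\to\};\\
&\Box\dec{R}{u}\vee\delta &&\text{in the modal cases};\\
&x\wedge\hat\theta(\dec{R_1}{u_1},\dots,\dec{R_k}{u_k}).
\end{align*}
This set is finite and can be computed from $\theta$, $n$ and the case. The formulas in the last line are $L$-equivalent to $x$, and all others are dense. So $\Sigma_{\theta,n}\subseteq\Cl(L)$.

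\paragraph{Terms.}
For each formula $B(\bar p)$ we define a $\Sigma_{\theta,n}$-term $t_B(\bar p)$ with $t_B\equiv_{L_0}B\vee\delta$:
\begin{align*}
t_{p_i}&=p_i\vee\delta, & t_{B\circ C}&=(\dec{B^\circ}{t_B}\circ\dec{C^\circ}{t_C})\vee\delta,\\
t_\bot&=\delta, & t_{\Box B}&=\Box\dec{B^\circ}{t_B}\vee\delta .
\end{align*}
The equivalence follows by induction, because Lemma~\ref{lem:collapse} gives $\dec{B^\circ}{t_B}\equiv_{L_0}B$. For the same reason, given formulas $B_1,\dots,B_k$ in $\bar p$, the term
\[
x\wedge\hat\theta(\dec{B_1^\circ}{t_{B_1}},\dots,\dec{B_k^\circ}{t_{B_k}})
\]
is $L_0$-equivalent to $x\wedge\hat\theta(B_1,\dots,B_k)$. By nesting such terms we obtain, for each conjunction $\Theta$ as in Lemma~\ref{lem:deduction}, a term $S_\Theta(x,\bar p)\equiv_{L_0}x\wedge\Theta$.

\begin{lemma}\label{lem:implicit}
Every formula $F(\bar p)\in\Cl(L)$ is implicitly expressible via $\Sigma_{\theta,n}$ in $L_0$.
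\end{lemma}
\begin{proof}
If $F$ is dense, then $t_F\equiv_{L_0}F\vee\delta\equiv_{L_0}F$, and the equation $\pi=t_F$ defines $F$.

Otherwise $F\equiv_L p_i$ for some $i$. Choose $\Theta$ by Lemma~\ref{lem:deduction} so that $L_0\vdash\Theta\to(F\lra p_i)$, and take the system
\[
S_\Theta(\pi,\bar p)=S_\Theta(p_i,\bar p),\qquad \pi\vee\delta=t_F .
\]
Since $p_i\wedge\Theta\equiv_{L_0}F\wedge\Theta$, the conjunction of the corresponding equivalences is $L_0$-equivalent to
\begin{equation}\label{eq:system}
\big((\pi\wedge\Theta)\lra(F\wedge\Theta)\big)\wedge\big((\pi\vee\delta)\lra(F\vee\delta)\big).
\end{equation}
We claim that \eqref{eq:system} is $L_0$-equivalent to $\pi\lra F$, which gives both (P1) and (P2).

Clearly $\pi\lra F$ implies \eqref{eq:system}. For the converse, note that $\Theta\in L$ is dense, so $L_0\vdash\delta\to\Theta$. Assume \eqref{eq:system} and $\pi$. The second conjunct gives $F\vee\delta$. If $\delta$ holds, then so does $\Theta$, and the first conjunct gives $F$. Thus $\pi$ implies $F$. The argument is symmetric in $\pi$ and $F$.
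\end{proof}

The proof shows that the system is provably equivalent to $\pi\lra F$. So the definitions we obtain also meet the stricter syntactic reading for modal logics. Together with Lemmas~\ref{lem:hierarchy} and~\ref{lem:closed}, this gives the following.

\begin{theorem}\label{thm:implicit}
Assume (I), (II) or (III). For every formula $F(p_1,\dots,p_n)$, the following are equivalent:
\begin{enumerate}
\item $F\in\Cl(L)$;
\item $F$ is implicitly expressible via $\Sigma_{\theta,n}$ in $L_0$;
\item $\Sigma_{\theta,n}$ determines $F$ in $L_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:implicit-undec}
Let $L_0$ be $\Int$, a normal modal logic with $\Kf\subseteq L_0\subseteq\Grz$, or a normal modal logic with $L_0\subseteq\GL$. Then implicit expressibility, parametric expressibility, implicit reducibility and first-order definability in $L_0$ are undecidable. In the first two cases this holds for a fixed finite $\Sigma$ and for formulas $F$ in four variables.
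\end{theorem}
\begin{proof}
We choose an undecidable logic $L\supseteq L_0$ using Theorem~\ref{thm:known}.
\begin{itemize}
\item For $L_0=\Int$, let $L=\Int\oplus\theta$ be as in part (b). This is case (I).
\item For $\Kf\subseteq L_0\subseteq\Grz$, let $L=\Grz\oplus T(\theta)$ for the same $\theta$. By part (d), its three-variable fragment is undecidable. Since $\two_\bullet$ refutes $\Box p\to p$, the algebra $\two_\circ$ is an $L$-algebra. This is case (III).
\item For $L_0\subseteq\GL$, let $L$ be as in part (c). It contains $\Kf$. Since $\two_\circ$ refutes L\"ob's axiom, the algebra $\two_\bullet$ is an $L$-algebra. This is case (II).
\end{itemize}
Each of these logics is finitely axiomatizable over $\Int$ or $\K$, so $L=L_0\oplus\theta'$ for a single formula $\theta'$.

Let $A$ be a formula in $p_1,\dots,p_{n-1}$. If $A$ is not dense, then $A\notin L$. If $A$ is dense, apply Lemma~\ref{lem:reduction}, Theorem~\ref{thm:implicit} and Lemma~\ref{lem:hierarchy}. They show that $A\in L$ exactly when $p_n\wedge A$ is definable from $\Sigma_{\theta',n}$, in any one of the four senses. In the first two cases it suffices to take $n=4$.
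\end{proof}

\section{Upper Bounds}

For $\Int$, conditions (P1) and (P2) are decidable for a given candidate definition, so Problems 1 and 2 are recursively enumerable. It follows from our results that the size of a smallest definition has no computable bound in terms of the input. For locally tabular logics, by contrast, a single canonical candidate suffices.

\begin{theorem}\label{thm:tabular}
Problems 1 and 2 are decidable for every decidable locally tabular logic $L_0$.
\end{theorem}
\begin{proof}
We can compute each algebra $\fF_{L_0}(N)$ by closing the variables under the connectives until no new equivalence class appears. Hence (P2) is decidable for any given system. If the system has $N$ variables, we inspect the images of the generators in the finitely many quotients of $\fF_{L_0}(N)$. Let $F$ have $n$ variables.

\emph{Implicit expressibility.} Compute the subset of $\fF_{L_0}(n+1)$ generated from $\bar x,\pi$ by the operations of $\Sigma$, keeping one $\Sigma$-term for each element. Let $E^*$ consist of all equations between these terms that become valid when $F$ is substituted for $\pi$. Then $E^*$ satisfies (P1), and every system in $\bar x,\pi$ that satisfies (P1) follows from $E^*$. So $F$ is implicitly expressible if and only if $E^*$ satisfies (P2).

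\emph{Parametric expressibility.} Take a variable $z_a$ for each $a\in\fF_{L_0}(n)$. Let $E^*$ consist of the equations $x_i=z_{[x_i]}$ and $\pi=z_{[F]}$, together with
\[
z_{f(a_1,\dots,a_m)}=f(z_{a_1},\dots,z_{a_m})\qquad\text{for all } f\in\Sigma \text{ and } a_1,\dots,a_m\in\fF_{L_0}(n).
\]
It satisfies (P1), with a representative of $a$ as the witness for $z_a$.

Suppose that $F$ has some parametric definition $(E,\bar D)$. A solution of $E^*$ in an $L_0$-algebra $\fA$ gives a map $a\mapsto z_a$ from $\fF_{L_0}(n)$ to $\fA$ that commutes with $\Sigma$. The tuple $([\bar x],[F],[\bar D])$ solves $E$, and hence so does its image under this map. By (P2) for $E$, the solution has $\pi=F(\bar x)$. So $F$ is parametrically expressible if and only if $E^*$ satisfies (P2).
\end{proof}

\section{Further Results and Discussion}

We draw two structural consequences for $\Int$, and then list what remains open.

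\subsection{Parametrically Closed Classes}

A set of formulas is \emph{parametrically closed} if it contains every formula that is parametrically expressible via it in $\Int$. Such a class is \emph{finitely generated} if all its members are parametrically expressible via one finite subset.

\begin{theorem}\label{thm:lattice}
Let $L$ and $L'$ be superintuitionistic logics. The class $\Cl(L)$ is parametrically closed, and $L\subseteq L'$ if and only if $\Cl(L)\subseteq\Cl(L')$. Moreover, $\Cl(L)$ is finitely generated if and only if $L$ is finitely axiomatizable.
\end{theorem}
\begin{proof}
Closure follows from Lemmas~\ref{lem:hierarchy} and~\ref{lem:closed}. If $L\subseteq L'$, then clearly $\Cl(L)\subseteq\Cl(L')$, and the converse follows from Lemma~\ref{lem:reduction}. If $L$ is finitely axiomatizable, then $\Cl(L)$ is finitely generated by Theorem~\ref{thm:main}.

Conversely, suppose that a finite $\Sigma\subseteq\Cl(L)$ generates $\Cl(L)$. For each $f\in\Sigma$ that is not dense, pick a variable $x_f$ with $f\equiv_L x_f$. Let $L'\subseteq L$ be axiomatized over $\Int$ by the formulas $f\lra x_f$. Then $\Sigma\subseteq\Cl(L')$, so $\Cl(L)\subseteq\Cl(L')$ by closure. Hence $L=L'$.
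\end{proof}

There are continuum many superintuitionistic logics~\cite{cz97}, and so there are continuum many parametrically closed classes. On a finite set there are only finitely many~\cite{burris87}.

\subsection{Locally Tabular Logics Do Not Detect Non-Expressibility}

One might hope to refute expressibility in $\Int$ by passing to a locally tabular logic, such as the logic of a finite algebra, and applying Theorem~\ref{thm:tabular}. This method is incomplete.

\begin{theorem}\label{thm:approx}
There are a finite set $\Sigma$ and a formula $F$ such that $F$ is implicitly expressible via $\Sigma$ in every locally tabular superintuitionistic logic, but $\Sigma$ does not determine $F$ in $\Int$.
\end{theorem}
\begin{proof}
Let $L=\Int\oplus\theta$ be undecidable. By Harrop's theorem~\cite{cz97}, $L$ lacks the finite model property. So some formula $A(p_1,\dots,p_{n-1})\notin L$ is valid in all finite $L$-algebras. In particular, $A$ is dense. Take $\Sigma=\Sigma_{\theta,n}$ and $F=p_n\wedge A$. By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:implicit}, $\Sigma$ does not determine $F$ in $\Int$.

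Now let $L_1$ be locally tabular. The logic $L_1\oplus\theta$ is consistent because $\theta$ is dense. It is locally tabular, so it is the logic of its finite algebras. These are $L$-algebras, and therefore $A\in L_1\oplus\theta$. Theorem~\ref{thm:implicit} with $L_0=L_1$ shows that $F$ is implicitly expressible via $\Sigma$ in $L_1$.
\end{proof}

\subsection{Open Problems}

Our reductions need an undecidable finitely axiomatizable extension of the logic. They say nothing about logics such as $\mathsf{S4.3}$, which is not locally tabular but has no undecidable normal extension. We also leave open the \emph{parametric completeness} problem for $\Int$, which asks whether every formula is parametrically expressible via a given finite $\Sigma$. None of the sets constructed here is complete.

\section{Related Work}

\emph{Parametric and Implicit Expressibility.} These notions, and implicit reducibility, are due to Kuznetsov~\cite{kuznetsov79}. Danil'chenko~\cite{danilchenko77} studied parametric expressibility for three-valued functions, and Burris and Willard~\cite{burris87} proved that every finite set carries only finitely many primitive positive clones. Closest to our setting are the work of Cucu~\cite{cucu06}, who gives a completeness test for implicit reducibility in chain logics, and that of Rusu~\cite{rusu13}, who finds infinitely many parametrically precomplete classes for the free diagonalizable algebra without generators. Those results concern completeness and the structure of closed classes in particular algebras. Theorem~\ref{thm:tabular} adapts the familiar finite-algebra argument, in which one canonical system is tested.

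\emph{Explicit Expressibility.} For definability by composition alone, Ra\c{t}\u{a} gave a criterion for functional completeness in $\Int$~\cite{rata71} and studied the undecidability of expressibility in $\GL$~\cite{rata02}. Bezhanishvili, ten Cate, Ganguly and Meier~\cite{fragments} survey this line of research. Undecidability of the explicit problem does not by itself transfer to the problems studied here. A formula that is not a $\Sigma$-term may still be definable by equations, as in Example~1, so the negative instances of a reduction need a stronger certificate. Lemma~\ref{lem:closed} provides one.

\emph{Undecidable Calculi.} The computational content of our reductions comes from the calculi of Shehtman~\cite{shehtman78}, Chagrov~\cite{chagrov90} and Bokov~\cite{bokov}. Our contribution is to turn derivability in any finitely axiomatized extension into a definability question in the base logic. The auxiliary tools are classical: Glivenko's theorem, Kalm\'ar's truth-table argument, the naming of subformulas by new variables, and Padoa's method of refuting definability.

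\emph{Primitive Positive Definability.} For finite relational structures, primitive positive definability is decidable and co-NEXPTIME-complete~\cite{willard10}. It remains decidable for first-order reducts of finitely bounded ordered homogeneous Ramsey structures~\cite{bpt13}. We consider definitions that must be correct in a whole variety. Our results show that this problem can be undecidable even when, as for Heyting algebras, the identities and quasi-identities of the variety are decidable.

\section{Conclusion}

We have shown that no algorithm decides whether an intuitionistic connective is definable by equations from given ones, with or without auxiliary variables, and that the same holds for the standard modal logics $\K$, $\Kf$, $\Sf$, $\GL$ and $\Grz$. The reason is that a single connective $x\wedge\theta(\bar y)$ lets equations reason inside the extension axiomatized by $\theta$, while connectives that are tautologies reveal nothing further. Through the classes $\Cl(L)$, the inclusion order of superintuitionistic logics and their finite axiomatizability reappear among the parametrically closed classes of $\Int$.

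\end{document}
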